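\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\lv}[1]{\|#1\|_{\mathrm{live}}}
\newcommand{\ct}[1]{\|#1\|_{\mathrm{cut}}}
\DeclareMathOperator{\re}{Re}

\title{Tight Bounds for Element Distinctness\\ with Non-Collapsing Measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine the query complexity of element distinctness for quantum algorithms that can sample their current state without collapsing it.
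On inputs of length $N$, an algorithm with $Q$ queries needs $\Theta(1+\min\{N/Q,\,N^2/Q^3\})$ such samples.
The least total number of queries and samples is therefore $\Theta(\sqrt N)$, which closes the gap between $N^{1/4}$ and $\sqrt N$ left by Miloschewsky and Podder \cite{MP1}.
The lower bound holds for every alphabet of size at least $N$, and also for algorithms that adapt to their samples.

We also find the full tradeoff between queries and samples for $k$-sum and for unstructured search, again with or without adaptivity.

The proofs rest on a \emph{linearization} of the algorithm around one input.
We let that input govern all the samples, and stop once they distinguish it too well from a few nearby inputs.
Up to that time the evolution is linear, so higher differences of states can be estimated.
This takes us past the certificate barrier, which limits the adversary bounds known for the model.
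\end{abstract}

\tableofcontents

\section{Introduction}

Aaronson, Bouland, Fitzsimons and Lee \cite{ABFL} introduced a model of computation which is only slightly stronger than a quantum computer.
Besides the usual operations, an algorithm may perform \emph{non-collapsing measurements}, which return a measurement outcome and leave the state as it was.
We call these \emph{samples}.
The resulting class $\mathsf{PDQP}$ contains statistical zero knowledge, yet unstructured search remains hard for it.
One query followed by unlimited samples reveals the whole input, so both the number $Q$ of queries and the number $P$ of samples are counted, and the \emph{cost} of an algorithm is $Q+P$.

The strength of the model comes from combining the two kinds of measurement.
Given a two-to-one function $f$, prepare $\sum_i|i\rangle|f(i)\rangle$, collapse the second register, and sample the first a few times.
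This finds a collision at constant cost, whereas an ordinary quantum algorithm needs $\Omega(N^{1/3})$ queries \cite{AS}.
The closest relative of the collision problem is \emph{element distinctness}, which asks whether a function $f\colon[N]\to[N]$ is injective.
Its ordinary quantum query complexity is $\Theta(N^{2/3})$ \cite{AS,Amb05,Amb07}, and the lower bound was first proved by a reduction from the collision problem.
With samples that reduction yields nothing, and one is left with the following question:
\[
\text{How hard is it to detect a single collision, when many collisions are detected at constant cost?}
\]

Miloschewsky and Podder \cite{MP1} showed that the cost of element distinctness lies between $\Omega(N^{1/4})$ and $O(\sqrt N)$, and that $\sqrt N$ is the right order if all queries are made in parallel.
They also proved an $\Omega(N^{1/3})$ bound for search, which passes to element distinctness by the standard reduction.
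Their general tool is a version of the positive-weight adversary method \cite{Amb02}, which they later extended to algorithms that adapt to their samples \cite{MP2}.
It bounds $QP$ from below by the adversary value.
For element distinctness this value is $O(\sqrt N)$, by the certificate barrier (see \cite{SS}).
The bounds which avoid this barrier in the ordinary model, approximate degree and the negative-weight adversary, cannot carry over in general, since both are large for the collision problem.
Accordingly, \cite{MP1} asks for lower bound techniques designed for non-collapsing measurements.

We give such a technique and use it to show that the cost is $\Theta(\sqrt N)$.
The obstacle is that a sample is drawn from the \emph{normalized} state, so after a collapse its distribution is a rational function of the input.
To remove the nonlinearity, fix an input $f$ and a small set $F$ of inputs near it.
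Run the algorithm on each input of $F$, but always weight the samples by their probabilities under $f$.
Stop as soon as these weights differ from the true ones by a factor of more than four.
The stopped evolution is linear, and if it keeps the states close then the original algorithm cannot tell the inputs apart (Theorem \ref{thm:lin}).
The stopped evolution depends on $f$ and $F$, which would normally prevent averaging over them.
The stopping rule repairs this: before it applies, we may exchange the weights of any two inputs in $F$ at the price of a constant.

It then remains to bound first and higher differences of states.
Here we build on the hybrid argument \cite{BBBV} and on the adversary method.
For ordinary algorithms, the element distinctness bound now has several proofs which avoid the collision problem, see for example \cite{Ros,Bel}.
The closest work is that of Ambainis, Kokainis and Vihrovs \cite{AKV}.
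They give elementary proofs for element distinctness and $k$-sum by comparing states on nearby inputs.
Their proof for element distinctness uses an alphabet of size $N+1$, and they remark that it extends to size $N$.
Our difference estimates are of the same kind, and we claim no new result for algorithms without samples.

\section{Main Results}

An algorithm is \emph{adaptive} if its later operations may depend on earlier samples.
It is \emph{non-adaptive}, as in the definition of $\mathsf{PDQP}$, if the samples are used only to compute the output.
Queries may be sequential in both cases.
Throughout, $Q,P\ge1$ and the error probability is at most $1/3$.
In the first three theorems, the lower bound holds for adaptive algorithms and the upper bound is attained by non-adaptive ones.

\begin{theorem}[= Corollary \ref{cor:ed} and Proposition \ref{prop:alg}, Element distinctness]\label{thm:main}
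Let $1\le Q\le N$, and let the alphabet have size at least $N$.
The least number of samples with which a $Q$-query algorithm solves element distinctness on $N$ symbols is
\[
\Theta\left(1+\min\left\{\frac NQ,\ \frac{N^2}{Q^3}\right\}\right).
\]
In particular, the least cost is $\Theta(\sqrt N)$.
\end{theorem}

\noindent
For $Q\le\sqrt N$ this says that $QP=\Omega(N)$, which is already enough to read a constant fraction of the input.
By comparison, $\Theta((N/P)^{2/3})$ rounds of $P$ parallel queries are necessary and sufficient \cite{JMW}.
So for this problem $P$ samples can be polynomially weaker than $P$-fold parallelism, even with the help of collapse and adaptivity.

The \emph{$k$-sum} problem asks whether the entries of $f\in\Z_q^N$ at some $k$ distinct positions add up to zero.
Its ordinary quantum query complexity is $\Theta(N^{k/(k+1)})$ for large $q$ \cite{BS}.

\begin{theorem}[= Theorem \ref{thm:ksum} and Proposition \ref{prop:alg}, The $k$-sum problem]
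Fix $k\ge2$, and let $q\ge2\binom Nk$ and $1\le Q\le N$.
The least number of samples with which a $Q$-query algorithm solves $k$-sum is
\[
\Theta\left(1+\min\left\{\frac NQ,\ \frac{N^k}{Q^{k+1}}\right\}\right).
\]
\end{theorem}

\noindent
For search, the cost $N^{1/3}$ was known for non-adaptive algorithms \cite{ABFL,MP1}.
For adaptive ones the adversary bound of \cite{MP2} gives $\Omega(N^{1/4})$.

\begin{theorem}[= Corollary \ref{cor:search} and Proposition \ref{prop:alg}, Search]
The least number of samples with which a $Q$-query algorithm computes the OR of $N$ bits is $\Theta(1+N/Q^2)$.
In particular, the least cost is $\Theta(N^{1/3})$.
\end{theorem}

\noindent
The adaptive bounds cannot be deduced from the non-adaptive ones by a general simulation, as the last result shows.

\begin{theorem}[= Proposition \ref{prop:sep}, Adaptivity can help]
There is a promise problem with inputs of length $O(M^2)$ whose adaptive cost is $O(1)$ and whose non-adaptive cost is $\Omega(M^{1/6})$.
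\end{theorem}

\section{Roadmap}

The lower bound of Theorem \ref{thm:main} is proved in Sections \ref{sec:prelim}--\ref{sec:ed}, which use no outside results.
\begin{itemize}
\item Section \ref{sec:prelim}: The model, and a bound on first differences of states.
\item Section \ref{sec:lin}: The linearization theorem, and estimates for the stopped evolution.
\item Section \ref{sec:ed}: The lower bound for element distinctness.
\item Section \ref{sec:alg}: The matching algorithms.
\item Section \ref{sec:more}: Search, $k$-distinctness, $k$-sum, and the power of adaptivity.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

An input is a function $f\colon[N]\to\Sigma$, where $\Sigma$ is a finite alphabet.
The algorithm acts on a finite-dimensional Hilbert space, and its oracle is
\[
O_f=\Pi_0+\sum_{i=1}^N V_{f(i)}\Pi_i .
\]
Here $\Pi_0,\dots,\Pi_N$ are orthogonal projections with sum $I$, and the $V_a$ for $a\in\Sigma$ are unitaries commuting with every $\Pi_i$.
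This covers the standard oracle $|i,s\rangle\mapsto|i,s+f(i)\rangle$, the phase oracle, and their controlled versions.
Our algorithms use the standard oracle.

\begin{definition}
An \emph{algorithm} consists of a unit starting vector and a finite rooted tree whose leaves are labeled by outputs.
Each internal node $h$ has one of three types, described by what happens when $h$ is reached in the unit state $\psi$.
\begin{enumerate}
\item A \emph{quantum node} has operators $K_c$, indexed by its children, with $\sum_cK_c^*K_c=I$.
We move to $c$ with probability $\|K_c\psi\|^2$, and the state becomes $K_c\psi/\|K_c\psi\|$.
\item A \emph{query node} has a single child $h^+$, and the state becomes $O_f\psi$.
\item A \emph{sample node} has orthogonal projections $\Gamma_c$, indexed by its children, with $\sum_c\Gamma_c=I$.
We move to $c$ with probability $\|\Gamma_c\psi\|^2$, and the state remains $\psi$.
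\end{enumerate}
Every path from the root contains at most $Q$ query nodes and at most $P$ sample nodes.
The algorithm is \emph{non-adaptive} if, at each sample node, the subtrees of the children agree except for their leaf labels.
\end{definition}

\noindent
Quantum nodes include unitaries, coin tosses and collapsing measurements.
We write $\cQ$ for the set of query nodes.

\begin{definition}
For an input $f$ and a node $h$, let $\phi_f(h)$ be the result of applying to the starting vector the operators $K_c$ and $O_f$ met on the way to $h$, without normalizing.
For a child $c$ of a sample node $h$, put
\[
p_f(c):=\frac{\|\Gamma_c\phi_f(h)\|^2}{\|\phi_f(h)\|^2},
\]
and take $p_f$ uniform on the children if $\phi_f(h)=0$.
The \emph{weight} $u_f(h)$ is the product of the numbers $p_f(c)$ over the sample outcomes on the way to $h$.
\end{definition}

\noindent
Thus $h$ is reached on input $f$ with probability $u_f(h)\|\phi_f(h)\|^2$.
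We write $\Pr_f[\cD]$ for the probability of ending in a set $\cD$ of leaves.
The algorithm \emph{distinguishes} $f$ from $g$ if $\Pr_f[\cD]\ge2/3$ and $\Pr_g[\cD]\le1/3$ for some $\cD$.
We drop the argument $h$ when it is clear.

\begin{definition}
For inputs $f,g$ and a position $i\in[N]$, define
\[
m_f(i):=\sum_{h\in\cQ}u_f(h)\|\Pi_i\phi_f(h)\|^2
\qquad\text{and}\qquad
\beta(f,g):=\sum_{i:\,f(i)\ne g(i)}\big(m_f(i)+m_g(i)\big).
\]
\end{definition}

\noindent
The expected number of queries on any input is at most $Q$, so
\begin{equation}\label{eq:mass}
\sum_{i=1}^N m_f(i)\le\sum_{h\in\cQ}u_f\|\phi_f\|^2\le Q .
\end{equation}

\subsection{Basic Results}

A \emph{cut} of a rooted tree is a set of nodes which meets each path from the root to a leaf exactly once.
Every antichain extends to a cut.
The nodes which are the $t$-th query on their path form an antichain, so $\cQ$ is a union of $Q$ antichains.
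Likewise the sample nodes are a union of $P$ antichains.

For a function $\omega$ on the nodes, its \emph{increment} at an internal node $h$ is $\sum_c\omega(c)-\omega(h)$, where $c$ runs over the children of $h$.
For any cut $\cC$, telescoping gives
\begin{equation}\label{eq:tel}
\sum_{h\in\cC}\omega(h)=\omega(\text{root})+\sum_{h\text{ strictly above }\cC}(\text{increment of $\omega$ at $h$}).
\end{equation}

The oracles $O_f$ and $O_g$ act by the same unitary on the range of $\Pi_i$ unless $f(i)\ne g(i)$.
Hence for all vectors $\phi,\phi'$,
\begin{equation}\label{eq:step}
\|O_f\phi-O_g\phi'\|^2-\|\phi-\phi'\|^2\le2\sum_{i:\,f(i)\ne g(i)}\big(\|\Pi_i\phi\|^2+\|\Pi_i\phi'\|^2\big).
\end{equation}
This leads to a weighted form of the basic adversary estimate.
Note that $P$ does not appear in it.

\begin{lemma}\label{lem:first}
For all inputs $f,g$, we have
\[
\sum_{h\in\cQ}\min\{u_f,u_g\}\,\|\phi_f-\phi_g\|^2\le2Q\,\beta(f,g).
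\]
\end{lemma}
\begin{proof}
Let $\omega=\min\{u_f,u_g\}\|\phi_f-\phi_g\|^2$.
It vanishes at the root and has increment zero at quantum nodes.
At a sample node the vectors do not change, and
\[
\sum_c\min\{u_fp_f(c),u_gp_g(c)\}\le\min\{u_f,u_g\},
\]
so the increment is at most zero.
By \eqref{eq:step}, the positive increments at query nodes add up to at most $2\beta(f,g)$.
By \eqref{eq:tel}, the sum of $\omega\ge0$ over any antichain is then at most $2\beta(f,g)$.
Apply this to the $Q$ antichains which make up $\cQ$.
\end{proof}

\begin{lemma}\label{lem:hell}
At every sample node, and for all inputs $f,g$, we have
\[
\|\phi_f\|^2\Big(1-\sum_c\sqrt{p_f(c)p_g(c)}\Big)\le\|\phi_f-\phi_g\|^2 .
\]
\end{lemma}
\begin{proof}
This is clear if either vector is zero.
Otherwise let $r=|\langle\phi_f,\phi_g\rangle|/(\|\phi_f\|\|\phi_g\|)$.
Applying Cauchy--Schwarz in the range of each $\Gamma_c$ gives $\sum_c\sqrt{p_f(c)p_g(c)}\ge r\ge r^2$.
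Finally, $\|\phi_f\|^2(1-r^2)$ is the squared distance from $\phi_f$ to the span of $\phi_g$.
\end{proof}

\section{Linearization}\label{sec:lin}

In this section we reduce lower bounds to estimates for a linear evolution, and then collect the tools for proving such estimates.

\begin{definition}
A \emph{test} is a pair $(f,F)$, where $F$ is a set of inputs and $f\in F$.
A node is \emph{live} if it and all of its ancestors satisfy
\[
\tfrac14u_f\le u_g\le4u_f\qquad\text{for all }g\in F .
\]
An \emph{exit} is a child of a live node which is not itself live.
The \emph{stopped tree} consists of the live nodes and the exits.
\end{definition}

\noindent
The root is live.
Every internal node of the stopped tree is live and keeps all its children.
The leaves of the stopped tree are the exits and the live leaves of the original tree.

\begin{definition}
A \emph{field} assigns a vector $\alpha(h)$ to each node, so that $\alpha(c)=K_c\alpha(h)$ for the children of a quantum node and $\alpha(c)=\alpha(h)$ for the children of a sample node.
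Given a test $(f,F)$ and a cut $\cC$ of its stopped tree, define
\[
\langle\alpha,\alpha'\rangle_\cC:=\sum_{h\in\cC}u_f\langle\alpha,\alpha'\rangle,
\qquad
\ct{\alpha}^2:=\max_\cC\,\langle\alpha,\alpha\rangle_\cC,
\qquad
\lv{\alpha}^2:=\sum_{h\in\cQ\text{ live}}u_f\|\alpha\|^2 .
\]
We use the last notation for any vector-valued function on $\cQ$.
The \emph{spread} of the test is
\[
\Lambda(f,F):=\sum_{g\in F}\ct{\phi_g-\phi_f}^2 .
\]
\end{definition}

\noindent
Fields form a vector space which contains every $\phi_g$, and $\ct{\cdot}$ is a seminorm on it.

\begin{theorem}\label{thm:lin}
For every test $(f,F)$, every $g\in F$, and every set $\cD$ of leaves of the algorithm,
\[
\sqrt{\Pr\nolimits_f[\cD]}\le\sqrt{\Pr\nolimits_g[\cD]}+8\sqrt{P\,\Lambda(f,F)} .
\]
In particular, if the algorithm distinguishes $f$ from some $g\in F$, then $P\,\Lambda(f,F)\ge1/1200$.
\end{theorem}
\begin{proof}
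Write $\Lambda=\Lambda(f,F)$.
For $g\in F$, let
\[
\omega_g:=\big(\sqrt{u_f}-\sqrt{u_g}\big)^2\|\phi_f\|^2,
\]
and let $Z_g$ be the sum of $\omega_g$ over the leaves of the stopped tree.
The function $\omega_g$ vanishes at the root and has increment zero at quantum and query nodes.
At a live sample node, Lemma \ref{lem:hell} bounds its increment by
\[
2\sqrt{u_fu_g}\,\|\phi_f\|^2\Big(1-\sum_c\sqrt{p_f(c)p_g(c)}\Big)\le4u_f\|\phi_f-\phi_g\|^2 .
\]
The live sample nodes are a union of $P$ antichains of the stopped tree.
So \eqref{eq:tel} gives $Z_g\le4P\ct{\phi_g-\phi_f}^2$, and hence $\sum_{g\in F}Z_g\le4P\Lambda$.

At each exit, some $g\in F$ satisfies $(\sqrt{u_f}-\sqrt{u_g})^2\ge u_f/4$.
The probability of reaching an exit on input $f$ is therefore at most $4\sum_gZ_g\le16P\Lambda$.

Now fix $g\in F$.
At a live leaf we have
\[
\sqrt{u_f}\,\|\phi_f\|\le\sqrt{u_g}\,\|\phi_g\|+\sqrt{\omega_g}+2\sqrt{u_f}\,\|\phi_f-\phi_g\| .
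\]
Take the $\ell_2$ norm over the live leaves in $\cD$, and then account for the runs which reach an exit.
We obtain
\[
\sqrt{\Pr\nolimits_f[\cD]}\le\sqrt{\Pr\nolimits_g[\cD]}+2\sqrt{P\Lambda}+2\sqrt\Lambda+4\sqrt{P\Lambda},
\]
which proves the first claim since $P\ge1$.
The second follows from $(\sqrt{2/3}-\sqrt{1/3})^2/64>1/1200$.
\end{proof}

\noindent
To bound the spread, we describe fields by what happens to them at query nodes.

\begin{definition}
Let $\epsilon$ be a vector-valued function on $\cQ$, and let $g$ be an input.
The field \emph{driven by $\epsilon$ under $g$} is the unique field $\alpha$ which vanishes at the root and satisfies
\[
\alpha(h^+)=O_g\alpha(h)+\epsilon(h)\qquad\text{for all }h\in\cQ .
\]
\end{definition}

\begin{lemma}\label{lem:tools}
The following hold for every test $(f,F)$.
\begin{enumerate}
\item Every field satisfies $\lv{\alpha}^2\le Q\ct{\alpha}^2$.
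\item If $\alpha$ is driven by $\epsilon$, then $\ct{\alpha}^2\le Q\lv{\epsilon}^2$.
\item If $g,g'\in F$, then $\ct{\phi_g-\phi_{g'}}^2\le8\beta(g,g')$.
\item Suppose $\alpha,\alpha'$ are driven by $\epsilon,\epsilon'$ under the same input, where $\epsilon=\Pi_i\epsilon$ and $\epsilon'=\Pi_j\epsilon'$ for some $i\ne j$.
Then for every cut $\cC$ of the stopped tree,
\[
|\langle\alpha,\alpha'\rangle_\cC|\le\lv{\Pi_j\alpha}\lv{\epsilon'}+\lv{\Pi_i\alpha'}\lv{\epsilon} .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
For any two fields, the function $u_f\langle\alpha,\alpha'\rangle$ has increment zero at quantum and sample nodes.
So when \eqref{eq:tel} is applied to it in the stopped tree, only live query nodes contribute.

$(1)$. The live query nodes are a union of $Q$ antichains of the stopped tree.

$(2)$. Let $\epsilon_t$ agree with $\epsilon$ at the nodes which are the $t$-th query on their path, and vanish elsewhere.
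Let $\alpha_t$ be driven by $\epsilon_t$ under the same input as $\alpha$, so that $\alpha=\sum_{t=1}^Q\alpha_t$.
The field $\alpha_t$ vanishes until the $t$-th query, and later queries act on it unitarily.
The increment of $u_f\|\alpha_t\|^2$ at a query node is therefore $u_f\|\epsilon_t\|^2$, and so $\ct{\alpha_t}\le\lv{\epsilon_t}$.
Now apply the triangle inequality and Cauchy--Schwarz.

$(3)$. Multiply \eqref{eq:step} for the pair $g,g'$ by $u_f$, and use $u_f\le4\min\{u_g,u_{g'}\}$ at live nodes.

$(4)$. Let $O$ be the common oracle.
Since $\langle\epsilon,\epsilon'\rangle=0$, the increment at a query node is
\[
u_f\big(\langle O\alpha,\epsilon'\rangle+\langle\epsilon,O\alpha'\rangle\big).
\]
As $O$ commutes with $\Pi_i$ and $\Pi_j$, its modulus is at most $u_f(\|\Pi_j\alpha\|\|\epsilon'\|+\|\epsilon\|\|\Pi_i\alpha'\|)$.
Sum over the live query nodes and apply Cauchy--Schwarz.
\end{proof}

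\section{Lower Bound for Element Distinctness}\label{sec:ed}

In this section we construct a random test of small spread which contains a permutation and a non-injective function.
Assume $N\ge4$ and $[N]\subseteq\Sigma$.

Let $f$ be a uniformly random permutation of $[N]$.
Independently, let $(x,y,w,w')$ be a uniformly random tuple of distinct positions.
Put $a=f(x)$, $b=f(y)$ and $c=f(w)$.
We define three more inputs, which agree with $f$ outside $\{x,y,w\}$:
\[
\begin{array}{c|ccc}
 & x & y & w\\ \hline
f & a & b & c\\
g & a & a & c\\
f_w & c & b & a\\
g_w & c & a & b
\end{array}
\]
The input $g$ is not injective and does not depend on $w$, while $f_w$ and $g_w$ are permutations.
Any object with subscript $w'$ is defined in the same way with $w'$ in place of $w$.
We use the two tests $(f,F_w)$ and $(f,F)$, where
\[
F_w:=\{f,g,f_w,g_w\}\qquad\text{and}\qquad F:=F_w\cup F_{w'} .
\]

Each of $f,f_w,g_w$ is, taken alone, a uniform permutation independent of $(x,y,w,w')$.
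So \eqref{eq:mass} gives
\begin{equation}\label{eq:avg}
\E\,m_\pi(i)\le\frac QN\qquad\text{for }\pi\in\{f,f_w,g_w\}\text{ and }i\in\{x,y,w\}.
\end{equation}
No such bound is available for $g$.
We reach $\phi_g$ instead through the second difference
\[
D_w:=\phi_g-\phi_f-\phi_{g_w}+\phi_{f_w},
\]
which is driven by the states of the three permutations alone.

\begin{lemma}\label{lem:rec}
The field $D_w$ is driven under $g$ by $\rho_w+\sigma_w$, where
\begin{align*}
\rho_w&:=(V_a-V_b)\Pi_y(\phi_f-\phi_{f_w})+(V_a-V_c)\Pi_x(\phi_{g_w}-\phi_{f_w}),\\
\sigma_w&:=(V_c-V_b)\Pi_w\phi_{g_w}-(V_c-V_a)\Pi_w\phi_{f_w}.
\end{align*}
\end{lemma}
\begin{proof}
The field $D_w$ vanishes at the root.
At a query node,
\[
D_w(h^+)-O_gD_w(h)=(O_g-O_f)\phi_f+(O_g-O_{g_w})\phi_{g_w}-(O_g-O_{f_w})\phi_{f_w}.
\]
The table gives
\begin{align*}
O_g-O_f&=(V_a-V_b)\Pi_y,\\
O_g-O_{g_w}&=(V_a-V_c)\Pi_x+(V_c-V_b)\Pi_w,\\
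O_g-O_{f_w}&=(V_a-V_c)\Pi_x+(V_a-V_b)\Pi_y+(V_c-V_a)\Pi_w .
\end{align*}
Substitute these and collect the terms at $x$, $y$ and $w$.
\end{proof}

\begin{lemma}\label{lem:src}
For each of the tests $(f,F_w)$ and $(f,F)$, we have
\[
\E\lv{\rho_w}^2\le\frac{256\,Q^2}{N(N-2)}\qquad\text{and}\qquad\E\lv{\sigma_w}^2\le\frac{64\,Q}{N}.
\]
\end{lemma}
\begin{proof}
The two terms of $\rho_w$ are orthogonal, so
\[
\|\rho_w\|^2\le4\|\Pi_y(\phi_f-\phi_{f_w})\|^2+4\|\Pi_x(\phi_{g_w}-\phi_{f_w})\|^2 .
\]
By the definition of a live node,
\[
\lv{\Pi_y(\phi_f-\phi_{f_w})}^2\le4\sum_{h\in\cQ}\min\{u_f,u_{f_w}\}\|\Pi_y(\phi_f-\phi_{f_w})\|^2 .
\]
Condition on $(f,x,w)$.
The right side then depends on $y$ only through $\Pi_y$, and $y$ is uniform among $N-2$ positions.
Lemma \ref{lem:first} and \eqref{eq:avg} bound its expectation by
\[
\frac{4}{N-2}\cdot2Q\,\E\beta(f,f_w)\le\frac{32\,Q^2}{N(N-2)} .
\]
For the second term, use $u_f\le4\min\{u_{f_w},u_{g_w}\}$ at live nodes and condition on $(f_w,y,w)$.
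This determines $g_w$, which is $f_w$ with its values at $y$ and $w$ exchanged, and it leaves $x$ uniform among $N-2$ positions.
The same bound follows, which proves the first claim.

For the second claim, note that $\|\sigma_w\|^2\le8\|\Pi_w\phi_{g_w}\|^2+8\|\Pi_w\phi_{f_w}\|^2$.
Hence $\lv{\sigma_w}^2\le32\,(m_{g_w}(w)+m_{f_w}(w))$, and \eqref{eq:avg} applies.
\end{proof}

\noindent
Let $R_w$ and $M_w$ be the fields driven under $g$ by $\rho_w$ and $\sigma_w$, so that $D_w=R_w+M_w$.
Lemma \ref{lem:tools}(2) gives the bound we want for $R_w$.
For $M_w$ it gives only $O(Q^2/N)$, which is too weak.
This is the reason for the extra position $w'$: we will see that $M_w$ and $M_{w'}$ are both nearly orthogonal and nearly equal.

\begin{lemma}\label{lem:orth}
For the test $(f,F)$, we have
\[
\E\max_\cC|\langle M_w,M_{w'}\rangle_\cC|\le\frac{128\,Q^2}{N\sqrt{N-3}} .
\]
\end{lemma}
\begin{proof}
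A node which is live for $(f,F)$ is live for $(f,F_w)$, so $\lv{\Pi_{w'}M_w}$ can only grow on passing to the latter test.
Neither that test nor $M_w$ depends on $w'$.
Working in $(f,F_w)$, we average over the $N-3$ choices of $w'$ and apply parts (1) and (2) of Lemma \ref{lem:tools}:
\[
\E\lv{\Pi_{w'}M_w}^2\le\frac{\E\lv{M_w}^2}{N-3}\le\frac{Q^2\,\E\lv{\sigma_w}^2}{N-3}\le\frac{64\,Q^3}{N(N-3)} .
\]
The same holds with $w$ and $w'$ exchanged.
Now return to $(f,F)$.
Lemma \ref{lem:tools}(4), Lemma \ref{lem:src} and Cauchy--Schwarz bound the desired expectation by
\[
2\left(\frac{64\,Q^3}{N(N-3)}\cdot\frac{64\,Q}{N}\right)^{1/2}=\frac{128\,Q^2}{N\sqrt{N-3}} . \qedhere
\]
\end{proof}

\begin{theorem}\label{thm:spread}
For every algorithm with at most $Q$ queries, and with an absolute implied constant,
\[
\E\,\Lambda(f,F)=O\left(\frac QN+\frac{Q^3}{N^2}\right).
\]
\end{theorem}
\begin{proof}
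All seminorms refer to $(f,F)$.
By Lemma \ref{lem:tools}(3) and \eqref{eq:avg}, each permutation in $F$ contributes $O(Q/N)$ to the expected spread.
It remains to treat $g$.
Define
\[
X_w:=R_w+\phi_{g_w}-\phi_{f_w}.
\]
Parts (2) and (3) of Lemma \ref{lem:tools}, with Lemma \ref{lem:src} and \eqref{eq:avg}, give
\begin{equation}\label{eq:X}
\E\ct{X_w}^2=O\left(\frac QN+\frac{Q^3}{N^2}\right),
\end{equation}
and likewise for $X_{w'}$.
By Lemma \ref{lem:rec},
\[
\phi_g-\phi_f=M_w+X_w=M_{w'}+X_{w'} .
\]
In particular $M_w-M_{w'}=X_{w'}-X_w$.
Averaging the two expressions for $\phi_g-\phi_f$, we find at every node that
\begin{align*}
\|\phi_g-\phi_f\|^2&\le\tfrac12\|M_w+M_{w'}\|^2+\tfrac12\|X_w+X_{w'}\|^2\\
&=2\re\langle M_w,M_{w'}\rangle+\tfrac12\|X_w-X_{w'}\|^2+\tfrac12\|X_w+X_{w'}\|^2\\
&=2\re\langle M_w,M_{w'}\rangle+\|X_w\|^2+\|X_{w'}\|^2 .
\end{align*}
Multiply by $u_f$, sum over a cut, maximize over cuts, and take expectations.
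Lemma \ref{lem:orth} and \eqref{eq:X} yield
\[
\E\ct{\phi_g-\phi_f}^2=O\left(\frac{Q^2}{N^{3/2}}+\frac QN+\frac{Q^3}{N^2}\right).
\]
The first term is the geometric mean of the other two, so it may be dropped.
\end{proof}

\begin{corollary}\label{cor:ed}
Every adaptive algorithm for element distinctness over an alphabet of size at least $N$ satisfies
\[
P=\Omega\left(\min\left\{\frac NQ,\ \frac{N^2}{Q^3}\right\}\right)\qquad\text{and}\qquad Q+P=\Omega(\sqrt N).
\]
\end{corollary}
\begin{proof}
The algorithm distinguishes $f$ from $g$ for every outcome of the random choices.
Theorems \ref{thm:lin} and \ref{thm:spread} therefore give $PQ/N+PQ^3/N^2=\Omega(1)$, which is the first claim.
With $T=Q+P$ it implies $T^2/N+T^4/N^2=\Omega(1)$, which is the second.
\end{proof}

\section{Algorithms}\label{sec:alg}

The matching algorithms use known ideas.
The first is the block sampling of \cite{MP1}.
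The second samples a truncated quantum algorithm, as was done for search in \cite{ABFL}.

Fix $k$ and a relation on $\Sigma^k$.
A \emph{witness} is a tuple of $k$ distinct positions whose values satisfy the relation.
Search, element distinctness and $k$-sum each ask whether a witness exists.
We use the following theorem of Ambainis \cite{Amb07} (see also \cite{CE}), which for $k=1$ is Grover's algorithm: if a list of $r$ symbols has a witness, an ordinary quantum algorithm finds one with constant probability using $O(r^{k/(k+1)})$ queries.

\begin{proposition}\label{prop:alg}
For fixed $k\ge1$ and $1\le Q\le N$, a non-adaptive algorithm can decide whether a witness exists using $Q$ queries and
\[
O\left(1+\min\left\{\frac NQ,\ \frac{N^k}{Q^{k+1}}\right\}\right)
\]
samples.
\end{proposition}
\begin{proof}
Both algorithms accept only if the pairs $(i,f(i))$ seen in their samples contain a witness.
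We may thus assume that there is a witness, and we fix one.

For the first algorithm, split $[N]$ into $Q$ blocks of size at most $s=\lceil N/Q\rceil$.
For each block, use one query to prepare the uniform superposition of the states $|i\rangle|f(i)\rangle$ over that block, in a register of its own.
Take $\lceil s\ln(3k)\rceil$ samples of the joint state.
Each position of the witness is missed with probability at most $1/(3k)$.
So $O(N/Q)$ samples suffice, which also proves the proposition when $Q$ is bounded by a constant.

For the second algorithm, let $r=\min\{N,\lfloor\gamma Q^{(k+1)/k}\rfloor\}$ for a small constant $\gamma>0$.
We may assume $Q$ is large enough that $r\ge k$ and that the following procedure makes at most $Q$ queries.
Choose $r$ random positions, run Ambainis's algorithm on them, and query the $k$ positions it returns.
The chosen positions contain the witness with probability at least $(r/(kN))^k$, so the procedure succeeds with probability $\Omega((r/N)^k)$.
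Run it once coherently, with the random choice held in superposition and all measurements deferred.
Samples of the final state are then distributed as independent runs, and $O((N/r)^k)=O(1+N^k/Q^{k+1})$ of them suffice.
\end{proof}

\section{More General Problems}\label{sec:more}

\subsection{Search and $k$-distinctness}

Tests with two inputs give a hybrid argument for adaptive algorithms.

\begin{lemma}\label{lem:hyb}
If an algorithm distinguishes $f$ from $g$, then
\[
PQ\sum_{i:\,f(i)\ne g(i)}m_f(i)\ge\frac1{4800}.
\]
\end{lemma}
\begin{proof}
The field $\phi_g-\phi_f$ is driven under $g$ by $(O_g-O_f)\phi_f$.
By Lemma \ref{lem:tools}(2), the test $(f,\{f,g\})$ has spread at most $4Q\sum_{i:\,f(i)\ne g(i)}m_f(i)$.
Apply Theorem \ref{thm:lin}.
\end{proof}

\begin{corollary}\label{cor:search}
Every adaptive algorithm for the OR of $N$ bits satisfies $PQ^2\ge N/4800$.
\end{corollary}
\begin{proof}
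Let $f$ be the zero input.
By \eqref{eq:mass} some position $i$ has $m_f(i)\le Q/N$.
Let $g$ have a single $1$ at that position, and apply Lemma \ref{lem:hyb}.
\end{proof}

\noindent
The \emph{$k$-distinctness} problem asks whether some symbol occurs at least $k$ times.

\begin{corollary}
For fixed $k\ge2$ and an alphabet of size at least $N$, the least cost of $k$-distinctness is $\Theta(\sqrt N)$, with or without adaptivity.
\end{corollary}
\begin{proof}
The upper bound follows from Proposition \ref{prop:alg}.
For the lower bound, let $n=\lfloor N/(k-1)\rfloor$ and take $f\colon[n]\to[n]$.
Repeat each entry $k-1$ times, and pad to length $N$ with distinct symbols outside $[n]$.
Some symbol now occurs $k$ times exactly when $f$ is not injective, so Corollary \ref{cor:ed} applies.
\end{proof}

\subsection{The $k$-sum problem}

Here the test is a $k$-dimensional cube of inputs.
Implied constants may depend on $k$, and we assume $N\ge2k$ and $Q\le N$.

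Given $f,f'\in\Z_q^N$ and $A\subseteq[N]$, let $f^A$ agree with $f'$ on $A$ and with $f$ elsewhere.
Define
\[
D_A:=\sum_{B\subseteq A}(-1)^{|A\setminus B|}\phi_{f^B}\qquad\text{and}\qquad v_A:=\min_{B\subseteq A}u_{f^B}.
\]
For $i\in A$, write $A-i$ for $A\setminus\{i\}$.
Let $D^i_{A-i}$ and $v^i_{A-i}$ denote $D_{A-i}$ and $v_{A-i}$ with $f^{\{i\}}$ in place of $f$.
Then $D_A=D^i_{A-i}-D_{A-i}$ and $v_A=\min\{v^i_{A-i},v_{A-i}\}$.
At a query node $h$, we have
\[
\Pi_iD_A(h^+)=V_{f'(i)}\Pi_iD^i_{A-i}(h)-V_{f(i)}\Pi_iD_{A-i}(h)\qquad\text{for }i\in A,
\]
while on the ranges of the other projections all the oracles $O_{f^B}$ agree.
This has two consequences:
\begin{align}
\|D_A(h^+)\|^2-\|D_A(h)\|^2&\le2\sum_{i\in A}\big(\|\Pi_iD_{A-i}(h)\|^2+\|\Pi_iD^i_{A-i}(h)\|^2\big),\label{eq:cube1}\\
D_A(h^+)-O_{f^A}D_A(h)&=\sum_{i\in A}(V_{f'(i)}-V_{f(i)})\Pi_iD_{A-i}(h).\label{eq:cube2}
\end{align}
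The first will be used on proper faces of the cube and the second on the whole cube.
Define
\[
J_A:=\sum_{h\in\cQ}v_A\sum_{i\in A}\big(\|\Pi_iD_{A-i}\|^2+\|\Pi_iD^i_{A-i}\|^2\big).
\]
Note that $D_A$, $v_A$ and $J_A$ depend on $f'$ only through its restriction to $A$.

\begin{lemma}\label{lem:cube}
Let $f,f'$ be uniform inputs and let $A$ be a uniform $j$-subset of $[N]$, all independent, where $0\le j\le k$.
Then
\[
e_j:=\E\sum_{h\in\cQ}v_A\|D_A\|^2=O\left(\frac{Q^{j+1}}{N^j}\right)\qquad\text{and}\qquad\E J_A=O\left(\frac{Q^j}{N^j}\right).
\]
\end{lemma}
\begin{proof}
For $j=0$ we have $J_A=0$, and $e_0\le Q$ by \eqref{eq:mass}.
Let $j\ge1$, and let $i$ be a uniform element of $A$.
Given $f$, $f'$ and $A-i$, the position $i$ is uniform among $N-j+1$ choices.
Hence
\begin{equation}\label{eq:face}
\E\sum_{h\in\cQ}v_{A-i}\|\Pi_iD_{A-i}\|^2\le\frac{e_{j-1}}{N-j+1}.
\end{equation}
Replacing $f$ by $f^{\{i\}}$ preserves the joint distribution of $(f,f'|_{A-i},A,i)$, so the same bound holds for $v^i_{A-i}$ and $D^i_{A-i}$.
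It follows that $\E J_A\le2je_{j-1}/(N-j+1)$.

The function $v_A\|D_A\|^2$ vanishes at the root.
As in Lemma \ref{lem:first}, its increments at quantum and sample nodes are at most zero.
By \eqref{eq:cube1} and \eqref{eq:tel}, its sum over any antichain is at most $2J_A$.
Thus $e_j\le2Q\,\E J_A$, and both claims follow by induction.
\end{proof}

\begin{theorem}\label{thm:ksum}
If $q\ge2\binom Nk$, then every adaptive algorithm for $k$-sum over $\Z_q$ satisfies
\[
P\left(\frac QN+\frac{Q^{k+1}}{N^k}\right)=\Omega(1).
\]
\end{theorem}
\begin{proof}
Let $S$ be a uniform $k$-subset of $[N]$, and let $f'$ be uniform subject to $\sum_{i\in S}f'(i)=0$.
Let $f$ be uniform and independent of both, and put $F=\{f^B:B\subseteq S\}$.
The input $f^S$ always has a witness.
By a union bound, $f$ has none with probability at least $1/2$.
So Theorem \ref{thm:lin} gives $P\,\E\Lambda(f,F)\ge1/2400$.

We have $\phi_{f^B}-\phi_f=\sum_{\emptyset\ne A\subseteq B}D_A$, so it suffices to bound $\ct{D_A}$ for non-empty $A\subseteq S$.
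Given $S$, the restriction of $f'$ to any proper subset of $S$ is uniform.
Lemma \ref{lem:cube} and \eqref{eq:face} therefore apply to the proper faces of our cube.
Also, $u_f\le4v_A$ at live nodes for all $A\subseteq S$.

For non-empty $A\subsetneq S$, equations \eqref{eq:cube1} and \eqref{eq:tel} give $\ct{D_A}^2\le8J_A$.
Since $Q\le N$, these faces contribute $O(Q/N)$ in expectation.
For $A=S$, equation \eqref{eq:cube2} and Lemma \ref{lem:tools}(2) give
\[
\E\ct{D_S}^2\le16Q\;\E\sum_{i\in S}\sum_{h\in\cQ}v_{S-i}\|\Pi_iD_{S-i}\|^2\le\frac{16kQ\,e_{k-1}}{N-k+1}=O\left(\frac{Q^{k+1}}{N^k}\right).\qedhere
\]
\end{proof}

\subsection{A problem for which adaptivity helps}

A non-adaptive algorithm can find a collision at constant cost, but it cannot feed that collision into a later query.
To make this precise we use a theorem of Zhandry \cite{Zha}: an ordinary quantum algorithm with $Q$ queries finds a collision in a uniformly random function into $[M]$ with probability $O((Q+1)^3/M)$.

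\begin{proposition}\label{prop:sep}
Consider inputs consisting of two tables $s\colon[10M]\to[M]$ and $t\colon[10M]^2\to\{0,1\}$.
It is promised that $t$ is either zero or the indicator $t_s$ of the set $\{(i,j):i\ne j,\ s(i)=s(j)\}$, and the task is to decide which.
An adaptive algorithm does this with two queries and four samples.
Every non-adaptive algorithm satisfies $PQ^5=\Omega(M)$.
\end{proposition}
\begin{proof}
Prepare the uniform superposition of the states $|i\rangle|s(i)\rangle$ and collapse the second register.
The remaining fiber of $s$ is a single point with probability at most $1/10$.
Otherwise four samples all agree with probability at most $1/8$.
If two samples $i,j$ differ, then $t(i,j)$ gives the answer.
The error is at most $1/10+1/8<1/3$.

Now take a non-adaptive algorithm, let $s$ be uniform, and put $f=(s,0)$ and $g=(s,t_s)$.
Deleting the sample nodes leaves an ordinary quantum algorithm with the same values of $m_f$.
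Stop it just before its $\ell$-th query, for a uniform $\ell\in[Q]$, and measure the queried position.
This finds a collision of $s$ with probability $\frac1Q\sum_{i:\,f(i)\ne g(i)}m_f(i)$, where $i$ runs over all positions of the input.
By Zhandry's theorem the expectation of the sum is $O(Q^4/M)$.
Lemma \ref{lem:hyb} completes the proof.
\end{proof}

\end{document}
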